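# Closed Reeb orbits without homology: the three-sphere and symplectically degenerate maxima

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We give short, independent proofs of the two principal theorems of Ginzburg, Hein, Hryniewicz and Macarini [GHHM].

**Theorem A.** *Let α be a contact form on S³ defining the standard contact structure. If the periods of all closed Reeb orbits lie in Tℤ for some T > 0, then every Reeb orbit is closed. In particular, α has at least two simple closed Reeb orbits.*

**Theorem B.** *Let α be a contact form on a closed manifold M of dimension 2n−1 ≥ 3. Suppose that α has an isolated simple closed Reeb orbit which is a symplectically degenerate maximum or minimum. Then α has infinitely many simple closed Reeb orbits.*

Theorem A contains [GHHM, Theorem 1.1]. Theorem B is [GHHM, Theorem 1.2] with the hypothesis of an aspherical or atoroidal filling removed.

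### Previous work

Cristofaro-Gardiner and Hutchings [CGH] found two orbits on every closed contact three-manifold, using embedded contact homology and Seiberg–Witten theory. The same tools give the first assertion of Theorem A [CGM], and they enter the proof that the standard S³ has two or infinitely many orbits [CGHHL]. The proofs for S³ in [GHHM, LL, GGo] combine index iteration with Theorem B.

The most elementary earlier proofs I know are those of Hutchings [Hu1, Hu2] and Prasad [Pr], who both prove more general results. Hutchings constructs spectral invariants from punctured holomorphic curves and establishes their spectrality and sublinear growth. Prasad analyses limit sets of curves in ℂP² under adiabatic neck stretching.

The only proof I know of [GHHM, Theorem 1.2] in its stated generality is the original one. It uses local and filtered linearized contact homology, a direct sum decomposition, and computations for bump functions. As its authors explain, it is conditional on the foundations of contact homology. Hamiltonian versions are proved in [Hi, Gi, Ma, BSWX].

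### What is new

For Theorem A, we use the principle behind [Hu1, Pr]: a curve of degree d has area O(d) but passes through about d²/2 points. The new step is to **slice one closed curve and apply Arzelà–Ascoli to the slices**. This replaces punctured curves and their compactness theory, nondegenerate perturbations, spectral invariants and limit sets. Section 2 is the entire proof.

For Theorem B, we **insert a pole of residue τ into one Floer equation on the plane**. There is exactly one solution for τ = 0, and Parseval's identity shows that there is none for a certain small τ. The resulting loss of compactness produces the orbits. We need no filling, chain complex, gluing theorem, equivariant transversality or index iteration. Local Floer homology appears only in the definition of the hypothesis.

Three ideas in this second argument are borrowed: Gromov's inhomogeneous Cauchy–Riemann trick [Gr], Hingston's addition of a small circle to a long orbit [Hi], and Ginzburg's comparison with Hamiltonians from above and below [Gi].

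### Conventions

We write S¹ = ℝ/ℤ. On ℂᵐ, let λ₀ = ½Σ(x dy − y dx) and ω₀ = dλ₀. Hamiltonian vector fields satisfy ω(X_H, ·) = −dH, so X_H = i∇H on ℂᵐ. Both proofs use the monotonicity lemma [Gr, Si].

**(M)** *Let U be an almost complex manifold with a Riemannian metric, and let U₀ ⊂ U be compact. There is ħ > 0 such that every nonconstant proper holomorphic map from a connected Riemann surface to U that meets U₀ has area at least ħ.*

## 2. Proof of Theorem A

Besides (M), we use one classical theorem. It is [Gr, 0.2.B] for generic data and extends to all data by Gromov compactness; see also [Pr, Appendix A].

**(Gr)** *Let J be an almost complex structure on ℂP² compatible with the Fubini–Study form. Through any d(d+3)/2 points there passes a J-holomorphic curve u: Σ → ℂP² of total degree d. Here Σ is closed and possibly disconnected, and u is nonconstant on each component.*

Rescale α so that all periods are integers. Suppose, for a contradiction, that some point p lies on no closed orbit.

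Up to sign, α is the restriction of λ₀ to a star-shaped hypersurface Y ⊂ ℂ². The map (r,y) ↦ √r·y identifies ([1,2]×Y, rα) with a shell in (ℂ², λ₀). Embed a ball containing this shell symplectically in ℂP², scaled so that lines have some large area Λ₀. Fix d so large that

$$k:=d(d+3)/2>\Lambda+1,\qquad\text{where }\Lambda:=d\Lambda_0 .$$

The closed orbits of period at most Λ form a compact set. Fix an open neighbourhood B ⊂ Y of p whose closure misses this set.

Let R be the Reeb field and s the first coordinate on ℝ×Y. Choose a translation-invariant almost complex structure J with J∂ₛ = R that preserves ker α and is compatible with dα there. We use the metric ds² + α² + dα(·,J·). The area form of a holomorphic curve is then ds∧α + dα.

### Loops of small defect

For a loop γ: ℝ/ℓℤ → Y with α(γ′) = 1, define its *defect* by

$$E(\gamma)=\int_0^\ell|\gamma'-R|^2\,dt .$$

**Lemma 1.** *For each η > 0 there is c(η) > 0 such that every such loop with ℓ ≤ Λ and E(γ) < c(η) misses B and satisfies dist(ℓ, ℤ) ≤ ηℓ.*

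*Proof.* Every loop in Y satisfies |∫γ\*α| ≤ C·length(γ)². For short loops this is Stokes' theorem in a chart, and for the others it is trivial. By Cauchy–Schwarz, ℓ ≤ Cℓ(ℓ + E(γ)). Hence ℓ is bounded away from zero when the defect is small.

By Arzelà–Ascoli, any sequence of loops with ℓ ≤ Λ and defect tending to zero therefore has a subsequence converging uniformly to a closed Reeb orbit, of period lim ℓ ∈ (0,Λ]. This period is an integer, and the orbit misses the closure of B. So there is no sequence of counterexamples. ∎

### Slicing a curve

Let L > 2, to be chosen below. Identify the neck [0,(k+1)L]×Y with the shell by r = 1 + s/((k+1)L). Then J is compatible with the symplectic form d(rα), so it extends to a compatible structure on ℂP². By (Gr), there is a curve u of degree d through the points (jL,p), for j = 1,…,k.

For a regular value s of the neck coordinate on the curve, the slice Γₛ at height s is a finite, possibly empty, union of loops in Y. Orient it as the boundary of the part of the curve below it. Since α∘J = ds, the form α is positive along these loops. Parametrize them so that α(γ′) = 1.

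Let A(s) = ∫_{Γₛ} α be their total duration, and let E(s) be their total defect. By Stokes' theorem, rA(s) is the symplectic area of the part of u enclosed by √r·Y. Hence

$$0\le A(s)\le\Lambda. \tag{1}$$

Write γ′ = R + ξ with ξ ∈ ker α. On the positive tangent basis (−Jγ′, γ′) = (∂ₛ − Jξ, R + ξ), the form ds∧α equals 1 and dα equals |ξ|². At critical points of the height, u\*(ds∧α) = 0 and u\*dα ≥ 0. Fubini and Stokes therefore give, for regular values s < s′,

$$\int_s^{s'}E\ \le\ \int_{u^{-1}([s,s']\times Y)}u^*d\alpha\ =\ A(s')-A(s). \tag{2}$$

### Each marked point raises A

Let s < jL−1 and s′ > jL+1 be regular values. By (M), the area of u in (jL−1, jL+1)×B is at least some ħ > 0. By translation invariance, ħ is independent of j and L.

A slice that meets B has defect at least c(1). So, by (1), the time any slice spends in B is at most ΛE/c(1). Integrating ds∧α + dα and using (2), we get

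$$A(s')-A(s)\ \ge\ \delta:=\frac{\hbar}{1+\Lambda/c(1)} . \tag{3}$$

The constant δ does not depend on L.

### Counting

Put η = min(δ,1)/(3Λ), and choose L > 2 + Λ/c(η). By (1) and (2), the integral of E over the neck is at most Λ. Hence, for each j = 0,…,k, the interval (jL+1, (j+1)L−1) contains a regular value sⱼ with E(sⱼ) < c(η).

Apply Lemma 1 to each loop of this slice and sum. It follows that A(sⱼ) is within ηΛ = min(δ,1)/3 of an integer nⱼ ≥ 0. By (3), n₀ < n₁ < … < n_k. Thus k ≤ n_k ≤ Λ + 1, contrary to the choice of d. This proves the first assertion.

If there were at most one simple closed orbit, all periods would lie in some Tℤ, yet not every orbit would be closed. This proves the second assertion. ∎

## 3. Coordinates near a degenerate extremum

Let x be the orbit in Theorem B, rescaled to have period 1. Near a point of x, choose Darboux coordinates in which α = dθ + λ₀(z), with z ∈ ℂⁿ⁻¹. Let φ be the return map of {θ = 0}. It has an isolated fixed point at 0.

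By definition, x is a *symplectically degenerate maximum* if some lift of φ to the universal cover of the group of germs has mean index 0 and nonzero local Floer homology in degree n−1. For a *minimum*, the degree is −(n−1).

We use only the standard translation of this definition into calculus.

**(GF)** *The matrix Dφ(0) is unipotent, so a linear symplectic change of coordinates makes it as close to the identity as we wish. The generating function f, defined near 0 by*

$$\varphi(z)-z=X_f\big(\tfrac12(z+\varphi(z))\big),\qquad f(0)=0,$$

*then has a strict local extremum at 0.*

Unipotence follows from [GG, (MI4)]. The local Floer homology is then the shifted local Morse homology of a generating function. The latter is nonzero in the top or bottom degree only at a strict extremum; see [Gi, §§3, 5, 6] and [GG, §3].

The choice of Lagrangian complement to the diagonal, used to define a generating function, is immaterial. Along a path of choices the critical points are always the fixed points of φ, so 0 is uniformly isolated and the local Morse homology is constant.

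Choose σ = ±1 so that σf > 0 away from 0. We treat both signs together. Put Q₀ = f″(0). The matrix iQ₀ = 2(Dφ(0)−I)(Dφ(0)+I)⁻¹ is nilpotent and as small as we wish. We may thus assume ‖f″‖ ≤ 1 near 0.

The following normal form is essentially that of [Gi, Hi, HM]. We include a proof.

**Lemma 2.** *There are coordinates (z,θ) ∈ ℂⁿ⁻¹×S¹ near x = {z = 0} in which*

$$\alpha=\lambda_0+(1-K_\theta(z))\,d\theta .$$

*Here K_θ(0) = 0, σK_θ(z) > 0 for z ≠ 0, and K_θ″(0) = Q₀ for all θ.*

*Proof.* The path φₜ = (id + tX_f/2)∘(id − tX_f/2)⁻¹ joins the identity to φ. By the Hamilton–Jacobi equation, it is generated by the Hamiltonian Gₜ with

$$G_t\big(m+\tfrac t2X_f(m)\big)=f(m).$$

Write σQ₀ = V² with V symmetric. The matrix ViV is skew-symmetric and, like iV², nilpotent. So it vanishes, and Q₀iQ₀ = 0. Differentiating the last display twice now gives Gₜ″(0) = Q₀.

Taylor's formula gives 0 ≤ σf(m − σ∇f(m)) ≤ |f(m)| − ½|∇f(m)|². Since df(X_f) = 0, it also gives

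$$\big|f\big(m+\tfrac t2X_f(m)\big)-f(m)\big|\le\tfrac18|\nabla f(m)|^2\le\tfrac14|f(m)| .$$

Thus Gₜ/f ≥ 4/5 on a punctured neighbourhood of 0.

To make the Hamiltonian periodic, take ν: [0,1] → [0,1] equal to 0 near 0 and to 1 near 1, with 0 ≤ ν′ ≤ 2. Let Φᵗ be the flow of X_f. The path Φ^{t−ν(t)}∘φ_{ν(t)} also joins the identity to φ, and it is generated by

$$K_t=(1-\nu'(t))\,f+\nu'(t)\,G_{\nu(t)}\circ\Phi^{\nu(t)-t}.$$

This equals f for t near 0 and 1, so it is smooth and periodic. Since Φᵗ preserves f, we have Kₜ/f ≥ 1 − ν′/5 > 0 and Kₜ″(0) = Q₀.

The Reeb field of α_K = λ₀ + (1−K_θ)dθ is parallel to ∂_θ + X_K. So α_K and α both restrict to λ₀ on {θ = 0} and both have return map φ. Their return times T(z) agree, because both satisfy dT = φ\*λ₀ − λ₀ and T(0) = 1.

Matching the two Reeb flows from {θ = 0} therefore gives a well-defined local diffeomorphism. It identifies the two forms, since each equals λ₀ + dt in flow coordinates. As x is simple, it is an embedding near {z = 0}. ∎

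### Two functions on the symplectization

Let W = (0,∞)×M, with λ = rα and ω = dλ, and let Z = {1}×x. Near Z put

$$w=\sqrt r\,z,\qquad h=r(1-K),\qquad y=1-h .$$

Then λ = λ₀(w) + h dθ. So (w, θ+iy) ∈ ℂⁿ⁻¹×(ℂ/ℤ) are standard symplectic coordinates near Z, and X_h is the constant vector e := ∂_θ.

Choose a Morse function ψ on (0,∞) that equals 1 + σ(r−1)² near r = 1 and equals 1/r outside a compact set. Define

$$g(r)=r\psi(r),\qquad H=-\sigma g(r).$$

Near Z, set P = r((r−1)² + σK). Extend P to a smooth function on W that is positive off Z and equals 1 outside a compact set. Fix a small tube N = {|w|² + y² < ρ²} with closure inside the chart. We have:

* H and P are constant outside a compact set, P ≥ 0, and P⁻¹(0) = Z.
* H + P = −σh on N.
* The Hessian of P along Z is a constant matrix Q ≥ 0, and iQ is nilpotent.

The last point holds because P = y² + ½σ⟨Q₀w,w⟩ up to terms of third order in (w,y).

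## 4. A Floer equation with a pole

The action of a loop γ: S¹ → W for a Hamiltonian F is 𝒜_F(γ) = ∫γ\*λ − ∫Fₜ(γ)dt.

**Proposition 3.** *For every ε > 0 and every sufficiently large integer κ, the Hamiltonian κH has a 1-periodic orbit with action in [−ε, 0).*

We use three standard analytic facts. For the first two, and the Fredholm theory, see [Sa, Sch].

**(F1)** In an exact symplectic manifold, solutions of a given Floer equation with bounded energy and values in a fixed compact set are precompact in C^∞_loc.

**(F2)** Fix a Hamiltonian, a nondegenerate 1-periodic orbit x₀, and a compact set. There is δ > 0 such that Floer half-cylinders in that set, asymptotic to x₀ and of energy at most δ, converge to x₀ exponentially with uniform constants. (Small energy keeps the loops near the set of periodic orbits. By connectedness they stay near the isolated orbit x₀, where the usual decay estimate applies.)

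**(F3)** Consider a smooth family of Fredholm sections of index 0, parametrized by τ ∈ [0,τ₀]. Suppose that there is exactly one zero at τ = 0, that it is transverse, and that there is no zero at τ₀. Then the total zero set is noncompact. (This is the mod 2 degree [Sm]. Otherwise a small perturbation would give a compact 1-manifold with one boundary point.)

### The equation

Fix a compatible almost complex structure J on W that equals i near the closure of N, and use the associated metric. Define D = (|w|² + y²)^{1/2} on N and D = ρ elsewhere. The function D is 1-Lipschitz. We write ‖·‖ for the L² norm over t ∈ S¹.

Choose constants in the following order.

1. Take τ₀ > 0 with πτ₀² ≤ ε, small enough for Step 3. That condition involves only the data already fixed.
2. Take C₀ with D² ≤ τ₀²/32 + C₀P on W. This is possible because P is bounded away from zero outside any neighbourhood of Z. Let κ ≥ 32πC₀ be any positive integer.
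3. Take μ > 0 so small that, for all c ∈ [0,1], the eigenvalues of i(cκQ + μI) have modulus less than 2π. This is possible because iQ is nilpotent. These eigenvalues are nonzero because Q ≥ 0.
4. Let L ≥ 2 be arbitrary.

Wherever a map u(s,t) takes values in N, we use the *rotating frame*

$$v(s,t)=u(s,t)+\sigma\kappa t\,e .$$

In this frame, Floer's equation for κ(H+P) = −σκh is ∂ₛv + i∂ₜv = 0. The corresponding action of a loop in N is ∫v\*λ. Also D(v) = D(u). Let x₀(t) = −σκte be the loop corresponding to v = 0.

Choose χ ≥ 0, compactly supported in N and equal to ½|v|² near v = 0. Put χₜ(u) = χ(u + σκte). Let a = 1/(8π), and let β be a nondecreasing smooth function with β = 0 for s ≤ a and β = 1 for s ≥ 2a. Define

$$H_s=\kappa(H+P)-\beta(s)\,\kappa P-\beta(s-L)\,\mu\chi_t .$$

This family is nonincreasing in s, and it equals κH for 1 ≤ s ≤ L. For s ≥ L+1 it equals H₊ := κH − μχₜ, which does not depend on L. The loop x₀ is an orbit of every Hₛ, with action 0. It is nondegenerate for H₊ by the choice of μ.

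Finally, put ζ = exp(2π(s+it)). Fix a unit vector e₁ ∈ ℂⁿ⁻¹ and a smooth function b: ℝ → [0,1] with b = 0 for s ≤ −2 and b = 1 for s ≥ −1.

Let 𝓜_L be the space of pairs (τ,u), with τ ∈ [0,τ₀] and u: ℝ×S¹ → W smooth, satisfying these conditions:

* For s ≤ 0, the map u takes values in N, the map v extends smoothly over ζ = 0 with value in N, and
$$\partial_sv+i\partial_tv=\tau\,b'(s)\,\zeta^{-1}e_1 .$$
* For s ≥ −1, we have ∂ₛu + J(∂ₜu − X_{Hₛ}(u)) = 0.
* As s → +∞, u(s,·) converges exponentially to x₀.

The two equations agree on −1 ≤ s ≤ 0.

### Step 1. The energy identity

On the disc s ≤ 0, a lift of v to ℂⁿ has the form

$$v=\tau\,b(s)\,\zeta^{-1}e_1+\sum_{j\ge0}c_j\zeta^j. \tag{4}$$

Put 𝒜(s) = 𝒜_{Hₛ}(u(s,·)). By (4), 𝒜(0) = πΣ j|cⱼ|² − πτ². Moreover 𝒜(+∞) = 0, and for s ≥ −1,

$$\mathcal A'(s)=\|\partial_su\|^2-\int_{S^1}(\partial_sH_s)(u)\,dt\ \ge\ \|\partial_su\|^2 .$$

Integrating gives

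$$\pi\sum_{j\ge1}j|c_j|^2+\int_0^\infty\|\partial_su\|^2ds+\kappa\iint\beta'(s)P(u)\,ds\,dt\ \le\ \pi\tau^2. \tag{5}$$

In particular, the only solution with τ = 0 is u(s,t) = x₀(t).

### Step 2. There is no solution with τ = τ₀

Put q(s) = ‖D(u(s,·))‖. By (5), some s₂ ∈ [a,2a] satisfies ∫P(u(s₂,t))dt ≤ πτ₀²/κ. The choice of κ gives q(s₂) ≤ τ₀/4.

By (5) and Cauchy–Schwarz, q varies by at most (2aπ)^{1/2}τ₀ = τ₀/2 on [0,2a]. Hence

$$q(s)\le\tfrac34\tau_0\qquad(0\le s\le2a). \tag{6}$$

On the other hand, Parseval's identity applied to (4) gives

$$q(0)^2\ge\tau^2+D(c_0)^2. \tag{7}$$

Thus τ ≤ 3τ₀/4.

### Step 3. Solutions do not escape

We show that, for small τ₀, every solution has D(u) ≤ ρ/2 on {s ≤ 0} and takes values in a fixed compact subset of W. In this step, the constants in O(·) are absolute.

By (5)–(7), D(c₀) ≤ τ₀ and |cⱼ| ≤ τ₀ for j ≥ 1. So (4) gives D(u) = O(τ₀) on {s ≤ −1}. It also gives

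$$\int_{-1}^\infty\|\partial_su\|^2ds\le-\mathcal A(-1)\le\pi \exp(4\pi)\,\tau_0^2. \tag{8}$$

By (5), some s₁ ∈ [0,a] has ‖∂ₛu(s₁,·)‖ = O(τ₀). Along this loop, |∂ₜD(u)| ≤ |∂ₛu| almost everywhere, because v is holomorphic where u ∈ N and D is constant outside N. Together with (6), this gives D(u) = O(τ₀) on the whole loop s = s₁.

For small τ₀, both boundary circles of the annulus [−1,s₁]×S¹ therefore map into {D < ρ/4}. The part of this annulus lying over U = {ρ/4 < D < 3ρ/4} is mapped by v properly and holomorphically to U. Its area is O(τ₀²) by (8). For small τ₀, (M) shows that it misses {D = ρ/2}. Hence D(u) < ρ/2 for all s ≤ s₁.

Next, fix r₁ > 1 such that {1/r₁ ≤ r ≤ r₁} contains N and the supports of dH and dP. Over the complement of this set, u is a proper J-holomorphic map of area at most πτ₀². For small τ₀, (M) shows that it misses the levels r = 2r₁ and r = 1/(2r₁). So it stays between them.

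### Step 4. The space 𝓜_L is noncompact

The equations define a family of Cauchy–Riemann sections over the usual Banach manifold of W^{1,4} maps on the ζ-plane, with a cylindrical end asymptotic to x₀. We use the coordinate v on the closed unit disc. The requirement that this disc map into N is an open condition. The sections are Fredholm because x₀ is nondegenerate for H₊.

At τ = 0 and u = x₀, the linearization is

$$\xi\mapsto\partial_s\xi+i\partial_t\xi-S(s)\xi,\qquad S(s)=\beta(s)\kappa Q+\beta(s-L)\mu I .$$

*It is injective.* For ξ in the kernel, the quantity ∫ξ(s,·)\*λ₀ + ½∫⟨Sξ,ξ⟩dt tends to zero at both ends. As in Step 1, its derivative is at least ‖∂ₛξ‖². So ξ is independent of s, and hence zero.

*It has index zero.* Replace Q by cQ and let c decrease from 1 to 0. By the choice of μ, the end stays nondegenerate, so the index does not change. At c = 0, the operator on the j-th Fourier mode is

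$$\partial_s-2\pi j-\mu\beta(s-L),\qquad 0<\mu<2\pi .$$

Its nonzero homogeneous solutions are admissible only at −∞ if j ≥ 0, and only at +∞ if j < 0. So no mode contributes a kernel or a cokernel.

The unique solution at τ = 0 is therefore transverse. Apply (F3) on the component of the Banach manifold containing it. By Step 2, 𝓜_L is noncompact.

### Step 5. The orbit

Take δ from (F2), for H₊, x₀ and the compact set of Step 3. It does not depend on L.

Suppose every solution had energy at most δ on {s ≥ L+1}. Then Step 3, (4), (8), (F1) and (F2) would make 𝓜_L compact. So, for every L, some solution has energy greater than δ there. Since 𝒜′ ≥ ‖∂ₛu‖², this solution satisfies

$$-\pi\tau_0^2\le\mathcal A_{\kappa H}(u(s,\cdot))\le-\delta\qquad(1\le s\le L).$$

By (5), one of these loops, γ_L, satisfies

$$\|\gamma_L'-\kappa X_H(\gamma_L)\|^2\le\frac{\pi\tau_0^2}{L-1}.$$

Let L → ∞. By Arzelà–Ascoli, a subsequence of the γ_L converges uniformly, and hence in W^{1,2}, to a 1-periodic orbit of κH. Its action lies in [−πτ₀², −δ] ⊂ [−ε,0). This proves Proposition 3. ∎

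## 5. Proof of Theorem B

The last step is a recurrence argument; compare [GGM, §3]. Suppose that there are only finitely many simple closed Reeb orbits, with periods Tⱼ.

We have X_{κH} = −σκg′(r)R, where R is the Reeb field. So a 1-periodic orbit of κH lies on a level r with κg′(r) ∈ Tⱼℤ for some j. Its action is −σκℓ(r), where

$$\ell(r)=rg'(r)-g(r)=r^2\psi'(r).$$

The function ℓ equals −1 outside a compact set. It has finitely many zeros, all simple. Let 𝒮 be the finite set of values of g′ at these zeros. Since ℓ′ = rg″, at each zero r₀ we have

$$\lim_{r\to r_0}\frac{g'(r)-g'(r_0)}{\ell(r)}=\frac1{r_0}.$$

The orbit given by Proposition 3 has 0 < |ℓ(r)| ≤ ε/κ, so its level approaches the zero set of ℓ as κ → ∞. Hence there is a constant C, independent of ε, such that for every sufficiently large κ,

$$0<|\kappa p-mT_j|\le C\varepsilon\quad\text{for some }p\in\mathcal S,\ \text{some } j,\text{ and some }m\in\mathbb Z. \tag{9}$$

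Choose ε so that 2Cε is smaller than every nonzero number of the form |p − mTⱼ|, with p ∈ 𝒮 and m ∈ ℤ. By Dirichlet's simultaneous approximation theorem, there are arbitrarily large κ such that

$$\operatorname{dist}\big((\kappa-1)p,\;T_j\mathbb Z\big)\le C\varepsilon\quad\text{for all }p\in\mathcal S\text{ and all }j .$$

For such a κ, the pair (p,j) in (9) has dist(p, Tⱼℤ) ≤ 2Cε, so p ∈ Tⱼℤ. But then κp − mTⱼ = p − m′Tⱼ for some integer m′, and (9) contradicts the choice of ε. ∎
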